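\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand{\diam}{\operatorname{diam}}

\title[Discrete cubes: an elementary proof]
{An elementary proof of the dimension-free estimates for averages over the cubes in $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the discrete Hardy--Littlewood maximal function over cubes is bounded on $\ell^p(\ZZ^d)$, uniformly in $d$, for every $p\in(1,\infty]$. Apart from elementary inequalities, it uses only Doob's maximal inequality and Plancherel's theorem. The same construction leads to dimension-free $r$-variational estimates for all $p\in(1,\infty)$ and $r>2$.
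\end{abstract}

\maketitle

\section{Introduction and notation}

Stein \cite{Stein} discovered that the maximal function over Euclidean balls has $L^p(\RR^d)$ bounds independent of $d$ for all $p>1$. Bourgain \cite{B1,B2} and Carbery \cite{Car} obtained such bounds for every symmetric convex body when $p>3/2$. The whole range $p>1$ was reached by M\"uller \cite{Mul} for the $\ell^q$ balls with $q<\infty$, and by Bourgain \cite{B3} for the cubes. The problem on the lattice was taken up by Bourgain, Mirek, Stein and Wr\'obel \cite{BMSW}, who showed that dimension-free bounds fail for certain ellipsoids but hold for the cubes. In this article we give a new and simpler proof of the result for the cubes.

For $t\ge0$, $x\in\ZZ^d$ and a function $f$ on $\ZZ^d$ let
\[
\cM_tf(x)=\frac1{(2\lfloor t\rfloor+1)^d}\sum_{y\in[-t,t]^d\cap\ZZ^d}f(x-y).
\]
Since $\cM_t=\cM_{\lfloor t\rfloor}$, only integer values of $t$ matter.

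\subsection{Maximal estimates}
We shall prove the following theorem, in which $p'$ is the exponent conjugate to $p$.

\begin{theorem}\label{thm:max}
There is an absolute constant $C>0$ such that for every $p\in(1,\infty]$, every $d\in\NN$ and every $f\in\ell^p(\ZZ^d)$ we have
\[
\big\|\sup_{t>0}|\cM_tf|\big\|_{p}\le C(p')^5\|f\|_{p}.
\]
\end{theorem}

This contains the main maximal result of \cite{BMSW}, which is Theorem 3 there and covers $p>3/2$, as well as its dyadic companion \cite[Theorem 4]{BMSW}. The proof in \cite{BMSW} combines Fourier estimates for products of Dirichlet kernels, the maximal and Littlewood--Paley theorems for a diffusion semigroup, a Rademacher--Menshov inequality, and Carbery's almost orthogonality principle. The last of these is applied twice, first to dyadic times and then to all times. Mirek, Stein and Zorin-Kranich \cite{MSZ} streamlined this bootstrap scheme.

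The closest work to ours is the recent note of Mirek, Szarek and Wr\'obel \cite{MSW}, where the range $p>1$ was first obtained. They prove that
\begin{equation}\label{eq:MSW}
\|\cM_{N+1}-\cM_N\|_{\ell^p\to\ell^p}\le C_pN^{-1},\qquad 1<p<\infty,
\end{equation}
by fractional integration and Stein's interpolation theorem. They then appeal to the dyadic theorem and the almost orthogonality principle of \cite{BMSW}.

Our proof occupies Sections \ref{sec:2} and \ref{sec:3} and uses no result from these papers. It needs no semigroup, Littlewood--Paley theory, interpolation, bootstrap, or decay of multipliers, and dyadic times are not treated separately. By the transference in \cite[Theorem 1]{KMPW}, it also reproves the theorem of \cite{B3}.

\subsection{$r$-variational estimates}
For a family of complex numbers $(\mathfrak a_t)$ let $V_r(\mathfrak a_t: t)$ be the supremum of $(\sum_j|\mathfrak a_{t_{j+1}}-\mathfrak a_{t_j}|^r)^{1/r}$ over finite increasing sequences $(t_j)$.

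\begin{theorem}\label{thm:var}
For every $p\in(1,\infty)$ and $r\in(2,\infty)$ there is $C_{p,r}>0$ such that for every $d\in\NN$ and every $f\in\ell^p(\ZZ^d)$ we have
\[
\big\|V_r(\cM_tf:t>0)\big\|_{p}\le C_{p,r}\|f\|_{p}.
\]
\end{theorem}

Theorems 5 and 6 of \cite{BMSW} give this for $p\in(3/2,4)$, and for all $p\in(1,\infty)$ at dyadic times. The remaining cases are posed there as a question. Theorem \ref{thm:var} is not stated in \cite{MSW}, though one may expect it to follow also from \eqref{eq:MSW} and the methods of \cite{MSZ}. We prove it in Section \ref{sec:4}, which uses further classical tools and plays no part in the proof of Theorem \ref{thm:max}.

\subsection{Overview of the methods}
Let $1<p\le2$ and $f\ge0$. The Fej\'er means $\cF_kf$ at the scales $2^k$ are averages of dyadic martingales, so Doob's inequality controls them. We join $\cM_Nf$ to a Fej\'er mean by deleting the binary digits of $N$ one at a time. After $k$ deletions we are left with the average of $\cF_kf$ over a cube of radius $m=\lfloor N/2^k\rfloor$ in the lattice $2^k\ZZ^d$. The next deletion changes the one-dimensional averaging measure by at most $1/m$ in total variation.

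We measure the effect of this step on the $p/2$-th power of the average. Its squared $\ell^2$ norm turns out to be at most a constant times
\[
m^{-p}\big(\|\cF_kf\|_p^p-\|\cF_{k+l}f\|_p^p\big),\qquad l\simeq\log(2m).
\]
This telescopes in $k$, and it is then summable in $m$ because $p>1$. The factor $m^{-p}$ comes from Proposition \ref{prop:contr}, an inequality for pairs of functions on $\ZZ$. Its constant is exactly $1$, so it passes to $\ZZ^d$ one coordinate at a time.

Several ideas are borrowed. The martingale representation of $\cF_k$ is an instance of Rota's argument \cite{Rota}; see also \cite{NT}. Chaining along binary digits is the Rademacher--Menshov device, used for this problem in \cite{BMSW}. The gain of $1/m$ between neighbouring averages is the phenomenon \eqref{eq:MSW} found in \cite{MSW}, of which Proposition \ref{prop:contr} is a sharper form. Tensorizing a one-dimensional contraction is familiar from hypercontractivity \cite{Bec}, and the passage from $u$ to $u^{p/2}$ from the Stroock--Varopoulos inequality \cite{Var}. The scalar case of \eqref{eq:young} below is in Aldaz \cite{Ald}.

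\subsection{Notation}
\begin{itemize}
\item $\NN_0=\NN\cup\{0\}$, and $C$ denotes absolute constants. In Section \ref{sec:4}, constants implied by $\lesssim$ may depend on $p$ and $r$ only.
\item $\|\cdot\|_p$ is the $\ell^p$ norm, $\langle\cdot,\cdot\rangle$ is the usual pairing, and $\tau_yf(x)=f(x-y)$. The plane $\RR^2$ carries the Euclidean norm. We write $\hat f(\xi)=\sum_xf(x)e^{2\pi ix\cdot\xi}$.
\item All probability measures are finitely supported, and $\mu_m$ is the uniform one on $\{-m,\dots,m\}$. For a probability measure $\lambda$ on $\ZZ$ and $k\in\NN_0$ we set
\[
T_k[\lambda]f(x)=\sum_{y\in\ZZ^d}\lambda(y_1)\cdots\lambda(y_d)f(x-2^ky),\qquad T[\lambda]=T_0[\lambda].
\]
These operators are contractions on every $\ell^p(\ZZ^d)$, and $\cM_N=T[\mu_N]$.
\end{itemize}

\section{A contraction for pairs of functions}\label{sec:2}

In this section and the next, $1<p\le2$ and $q=p'\ge2$ unless stated otherwise. For $a\in\RR^2$ and $s>0$ let $a\pw s=|a|^{s-1}a$, with $0\pw s=0$.

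\begin{lemma}\label{lem:elem}
Let $a,a',b,b'\in\RR^2$. Let $A,A'$ be the images of $a,a'$ under $z\mapsto z\pw{p/2}$, and let $B,B'$ be the images of $b,b'$ under $z\mapsto z\pw{q/2}$. Then
\begin{gather}
\frac{|a|^p}p+\frac{|b|^q}q-a\cdot b\ge\frac1{2q}|A-B|^2,\label{eq:young}\\
|a-a'|\,|b-b'|\le16\big(\diam\{A,A',B,B'\}\big)^2.\label{eq:four}
\end{gather}
\end{lemma}

\begin{proof}
Fix $s=|A|$ and $t=|B|$. Both sides of \eqref{eq:young} are affine in the cosine of the angle between $a$ and $b$, so it suffices to consider the values $\pm1$. For $-1$ the left side is at least $(s^2+t^2)/q\ge(s+t)^2/(2q)$. For $+1$ the inequality between the weighted means gives
\[
a\cdot b=(s^2)^{1-2/q}(st)^{2/q}\le\Big(1-\frac2q\Big)s^2+\frac2qst=\frac{s^2}p+\frac{t^2}q-\frac{(s-t)^2}q.
\]

Both sides of \eqref{eq:four} are homogeneous of degree $2$ in $(A,A',B,B')$, so we may assume that the longest of these vectors has length $1$. If the diameter is at least $1/2$ we are done, since the left side is at most $4$. Otherwise the convex hull of the four points lies in $\{1/2\le|z|\le1\}$. There the derivatives of $z\pw{2/p}$ and $z\pw{2/q}$ have norm at most $2$, and \eqref{eq:four} follows.
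\end{proof}

Let $g\in\ell^p(\ZZ^d;\RR^2)$ and $h\in\ell^q(\ZZ^d;\RR^2)$, and put $G=g\pw{p/2}$, $H=h\pw{q/2}$. Summing \eqref{eq:young} gives, for every probability measure $\lambda$ on $\ZZ^d$,
\begin{equation}\label{eq:sum}
\frac{\|g\|_p^p}p+\frac{\|h\|_q^q}q-\langle\lambda*g,h\rangle\ge\frac1{2q}\sum_y\lambda(y)\|\tau_yG-H\|_2^2.
\end{equation}
The next proposition uses the right side of \eqref{eq:sum} to absorb a small perturbation of $\lambda$.

\begin{proposition}\label{prop:contr}
Let $m\in\NN$ and let $\nu$ be an even probability measure on $\ZZ$ supported in $[-2m,2m]$. Suppose that $\Lambda\ge1$ and $\Lambda\|\nu-\mu_m\|_1\le10^{-5}/q$, and set
\[
\Psi(a,b)=\big(a^2+\Lambda^2(b-a)^2\big)^{p/2},\qquad a,b\in\RR.
\]
Then for every $d\in\NN$ and all real-valued $u_1,u_2\in\ell^p(\ZZ^d)$ we have
\begin{equation}\label{eq:contr}
\sum_{x\in\ZZ^d}\Psi\big(T[\mu_m]u_1(x),T[\nu]u_2(x)\big)\le\sum_{x\in\ZZ^d}\Psi\big(u_1(x),u_2(x)\big).
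\end{equation}
\end{proposition}

\begin{proof}
The case $d=1$, applied in each coordinate in turn, gives the general case. So let $d=1$, $\mu=\mu_m$ and $\kappa=\nu-\mu$. Define $Z:\RR^2\to\RR^2$ by $Z(s,t)=(0,\Lambda s+t)$, so that $\|Z\|\le2\Lambda$. For $g=(u_1,\Lambda(u_2-u_1))$ we have
\[
\mu*g+Z(\kappa*g)=\big(\mu*u_1,\ \Lambda(\nu*u_2-\mu*u_1)\big).
\]
Thus \eqref{eq:contr} says that $\|\mu*g+Z(\kappa*g)\|_p\le\|g\|_p$. By duality it suffices to show that
\begin{equation}\label{eq:goal}
\langle Z(\kappa*g),h\rangle\le1-\langle\mu*g,h\rangle\qquad\text{whenever}\quad\|g\|_p=\|h\|_q=1.
\end{equation}
With $G,H$ as above, let $\phi(y)=\|\tau_yG-H\|_2$ and $\rho^2=\sum_y\mu(y)\phi(y)^2$. By \eqref{eq:sum}, the right side of \eqref{eq:goal} is at least $\rho^2/(2q)$.

We claim that $\phi(y)\le13\rho$ for $|y|\le2m$. For all $z,w\in\ZZ$ we have $\|\tau_zG-G\|_2\le\phi(w+z)+\phi(w)$. If $|z|\le m$, there are at least $m+1$ integers $w$ with $w,w+z\in[-m,m]$. Averaging over them gives
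\[
\|\tau_zG-G\|_2\le\frac2{m+1}\sum_{|w|\le m}\phi(w)\le4\rho.
\]
Now choose $|w|\le m$ with $\phi(w)\le\rho$. If $|y|\le2m$, then $y-w$ is a sum of three integers from $[-m,m]$. Hence $\phi(y)\le\|\tau_{y-w}G-G\|_2+\phi(w)\le13\rho$, as claimed.

At each point of $\ZZ$, the diameter of $\{G,\tau_yG,H,\tau_yH\}$ is at most
\[
|G-H|+|H-\tau_yG|+|\tau_yG-\tau_yH|.
\]
For $|y|\le2m$ this function has $\ell^2$ norm at most $2\phi(0)+\phi(y)\le39\rho$. Since $\kappa$ is even and has sum zero,
\[
\langle Z(\kappa*g),h\rangle=-\frac12\sum_{|y|\le2m}\kappa(y)\big\langle Z(g-\tau_yg),h-\tau_yh\big\rangle.
\]
By \eqref{eq:four} this is at most $16\cdot39^2\Lambda\|\kappa\|_1\rho^2\le\rho^2/(2q)$, which proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:gain}
Under the assumptions of Proposition \ref{prop:contr}, for $0\le u\in\ell^p(\ZZ^d)$ we have
\[
\big\|(T[\mu_m]u)^{p/2}-(T[\nu]u)^{p/2}\big\|_2^2\le4\Lambda^{-p}\big(\|u\|_p^p-\|T[\mu_m]u\|_p^p\big).
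\]
\end{corollary}

\begin{proof}
Let $a,b\ge0$ and $R=\max\{a,b\}>0$. Since $s\le s^{p/2}\le(1+s)/2$ on $[0,1]$, we have
\begin{equation}\label{eq:power}
\tfrac12|a-b|\le R^{1-p/2}|a^{p/2}-b^{p/2}|\le|a-b|.
\end{equation}
Also $a^2+\Lambda^2(b-a)^2\le2\Lambda^2R^2$, so the mean value theorem yields
\[
\Psi(a,b)-a^p\ge\frac p2(2\Lambda^2R^2)^{p/2-1}\Lambda^2(b-a)^2\ge\frac{\Lambda^p}4\big(a^{p/2}-b^{p/2}\big)^2.
\]
Insert this in \eqref{eq:contr} with $u_1=u_2=u$.
\end{proof}

\section{Maximal estimates: proof of Theorem \ref{thm:max}}\label{sec:3}

\subsection{Fej\'er means}
For $k\in\NN_0$ let $K_k$ be the distribution of $U_k-U_k'$, where $U_k,U_k'$ are independent and uniform on $\{0,\dots,2^k-1\}$. Then
\[
K_k(y)=2^{-k}(1-2^{-k}|y|)_+,\qquad 0\le\hat K_k\le1.
\]
Let $\cF_k=T[K_k]$. For independent $U_k$ and $U_l$, the sum $U_k+2^kU_l$ is distributed as $U_{k+l}$. Hence
\begin{equation}\label{eq:semi}
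\cF_{k+l}=T_k[K_l]\cF_k.
\end{equation}

Fix $n\in\NN$. For $\omega\in\{0,\dots,2^n-1\}^d$ and $k\le n$, let $E_k^\omega f(x)$ be the mean of $f$ over the cube of the form $\omega+2^k(z+[0,1)^d)$, $z\in\ZZ^d$, that contains $x$. If $\omega$ is chosen uniformly at random, the position of $x$ in this cube is uniform. Therefore
\begin{equation}\label{eq:rota}
\cF_kf=\mathbb E_\omega E_k^\omega f.
\end{equation}
On each cube of side $2^n$ the functions $E_n^\omega f,\dots,E_0^\omega f$ form a martingale, so Doob's inequality \cite{Doob} gives $\|\max_{k\le n}|E_k^\omega f|\|_p\le q\|f\|_p$. Averaging in $\omega$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:doob}
\big\|\sup_{k\in\NN_0}|\cF_kf|\big\|_p\le q\|f\|_p.
\end{equation}

The following lemma compares other averages with the Fej\'er means.

\begin{lemma}\label{lem:comp}
Let $\lambda$ be an even probability measure on $\ZZ$ with $\lambda\le8K_l$. Then for $0\le u\in\ell^p(\ZZ^d)$ we have
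\[
\big(\|u\|_p^p-\|T[\lambda]u\|_p^p\big)+\big\|u^{p/2}-(T[\lambda]u)^{p/2}\big\|_2^2\le64q\big(\|u\|_p^p-\|\cF_lu\|_p^p\big).
\]
\end{lemma}

\begin{proof}
Let $v=u^{p/2}$ and $w=(T[\lambda]u)^{p/2}$. By concavity $w\ge T[\lambda]v$, so the left side equals
\[
\|v\|_2^2-\|w\|_2^2+\|v-w\|_2^2=2\langle v-w,v\rangle\le2\langle v-T[\lambda]v,v\rangle.
\]
For $\xi\in\TT^d$ let $s=\sum_{i=1}^d(1-\hat K_l(\xi_i))$. Since $1-\hat\lambda(t)=\sum_y\lambda(y)(1-\cos2\pi yt)\le8(1-\hat K_l(t))$, we have
\[
1-\prod_{i=1}^d\hat\lambda(\xi_i)\le\min\{2,8s\}\le16(1-e^{-s})\le16\Big(1-\prod_{i=1}^d\hat K_l(\xi_i)^2\Big).
\]
By Plancherel's theorem, $\langle v-T[\lambda]v,v\rangle\le16(\|v\|_2^2-\|\cF_lv\|_2^2)$. Finally, \eqref{eq:sum} with the measure $K_l^{\otimes d}$ and the scalar functions $g=u$, $h=(\cF_lu)^{p-1}$ gives
\[
\frac{2q}p\big(\|u\|_p^p-\|\cF_lu\|_p^p\big)\ge\sum_yK_l^{\otimes d}(y)\|\tau_yv-H\|_2^2=\|v\|_2^2-\|\cF_lv\|_2^2+\|\cF_lv-H\|_2^2.
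\]
Dropping the last term completes the proof.
\end{proof}

\subsection{Deleting one digit}
For $k,m\in\NN_0$ define
\[
\cB_{k,m}=T_k[\mu_m]\cF_k,\qquad\text{so that}\qquad\cB_{0,N}=\cM_N,\quad\cB_{k,0}=\cF_k.
\]
Let $m\ge1$ and $n=\lfloor m/2\rfloor$. Let $\nu_m$ be the distribution of $2X+Y$, where $X$ and $Y$ are independent with distributions $\mu_n$ and $K_1=\frac14\delta_{-1}+\frac12\delta_0+\frac14\delta_1$. By \eqref{eq:semi},
\begin{equation}\label{eq:parent}
\cB_{k+1,\lfloor m/2\rfloor}=T_k[\nu_m]\cF_k.
\end{equation}
Explicitly, $\nu_m(y)$ equals $1/(4n+2)$ for $|y|\le2n$, equals half of this for $|y|=2n+1$, and vanishes elsewhere. For even $m$ it exceeds $\mu_m$ only at $\pm(m+1)$, and for odd $m$ it falls below $\mu_m$ only at $\pm m$. In both cases the discrepancy at these two points is at most $1/(4m)$, whence
\begin{equation}\label{eq:close}
\|\nu_m-\mu_m\|_1\le1/m.
\end{equation}

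\begin{proposition}\label{prop:step}
Let $j,k\in\NN_0$ and $2^j\le m<2^{j+1}$. Then for $0\le f\in\ell^p(\ZZ^d)$ we have
\[
\big\|(\cB_{k,m}f)^{p/2}-(\cB_{k+1,\lfloor m/2\rfloor}f)^{p/2}\big\|_2^2\le Cq^{p+1}m^{-p}\big(\|\cF_kf\|_p^p-\|\cF_{k+j+3}f\|_p^p\big).
\]
\end{proposition}

\begin{proof}
Let $\Lambda=10^{-5}m/q$. We show that for $0\le u\in\ell^p(\ZZ^d)$,
\begin{equation}\label{eq:step}
\big\|(T[\mu_m]u)^{p/2}-(T[\nu_m]u)^{p/2}\big\|_2^2\le256q\Lambda^{-p}\big(\|u\|_p^p-\|T[K_{j+3}]u\|_p^p\big).
\end{equation}
The measures $\mu_m$ and $\nu_m$ are even, bounded by $1/(2m)$, and supported in $[-2m,2m]$, where $K_{j+3}\ge1/(16m)$. So Lemma \ref{lem:comp} applies to both with $l=j+3$, and the two terms on its left side are non-negative. If $\Lambda\ge1$, then \eqref{eq:step} follows from \eqref{eq:close}, Corollary \ref{cor:gain} and the bound for the first term. If $\Lambda<1$, it follows from the bound for the second term and the triangle inequality.

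On each coset of $2^k\ZZ^d$, the operator $T_k[\lambda]$ acts as $T[\lambda]$ does on $\ZZ^d$. We apply \eqref{eq:step} to the restriction of $\cF_kf$ to each coset and add the results. By \eqref{eq:semi} and \eqref{eq:parent}, this is the desired estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
Let $\cB_*f=\sup_{k,m\in\NN_0}|\cB_{k,m}f|$. Since $\cM_N=\cB_{0,N}$, it suffices to show that
\begin{equation}\label{eq:Bstar}
\|\cB_*f\|_p\le C(p')^5\|f\|_p,\qquad1<p\le\infty.
\end{equation}
We may assume that $f\ge0$. First let $1<p\le2$, and for $j\in\NN_0$ set
\[
S_j=\Big(\sum_{k\ge0}\ \sum_{2^j\le m<2^{j+1}}\big|(\cB_{k,m}f)^{p/2}-(\cB_{k+1,\lfloor m/2\rfloor}f)^{p/2}\big|^2\Big)^{1/2}.
\]
Starting from any pair $(k,m)$, repeat the step $(k,m)\mapsto(k+1,\lfloor m/2\rfloor)$ until the second entry is $0$. Along the way that entry visits each block $[2^j,2^{j+1})$ at most once. Hence
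\begin{equation}\label{eq:chain}
(\cB_*f)^{p/2}\le\sup_{k\in\NN_0}(\cF_kf)^{p/2}+\sum_{j\ge0}S_j.
\end{equation}
We sum Proposition \ref{prop:step} over $k$ and over the $2^j$ values of $m$. The sum in $k$ telescopes and leaves at most $j+3$ positive terms, each at most $\|f\|_p^p$. Thus
\begin{equation}\label{eq:Sj}
\|S_j\|_2^2\le Cq^{p+1}(j+3)2^{-j(p-1)}\|f\|_p^p.
\end{equation}
Note that $\sum_{j\ge0}(j+3)^{1/2}2^{-j(p-1)/2}\le Cq^{3/2}$. Taking $\ell^2$ norms in \eqref{eq:chain} and using \eqref{eq:doob}, we get
\[
\|\cB_*f\|_p^{p/2}\le Cq^{(p+4)/2}\|f\|_p^{p/2},
\]
which implies \eqref{eq:Bstar}. For $2<p<\infty$, Jensen's inequality gives $(\cB_*f)^{p/2}\le\cB_*(f^{p/2})$, and we apply the case $p=2$. The case $p=\infty$ is trivial. \qed

\section{$r$-variational estimates: proof of Theorem \ref{thm:var}}\label{sec:4}

We use two more martingale inequalities. For $1<p<\infty$ and $r>2$, the $r$-variation of a finite martingale (L\'epingle \cite{Lep}) and its square function (Burkholder \cite{Bur}) have $L^p$ norm at most $C_{p,r}$ times that of its last term. By \eqref{eq:rota} they yield
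\begin{equation}\label{eq:mart}
\big\|V_r(\cF_kf:k\in\NN_0)\big\|_p+\Big\|\Big(\sum_{k\in\ZZ}|P_kf|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,
\end{equation}
where $P_k=\cF_k-\cF_{k+1}$ for $k\ge0$ and $P_k=0$ for $k<0$. Let
\[
\cD_{k,m}=\cB_{k,m}-\cB_{k+1,\lfloor m/2\rfloor},\qquad R_jf=\Big(\sum_{k\ge0}\ \sum_{2^j\le m<2^{j+1}}|\cD_{k,m}f|^2\Big)^{1/2}.
\]

If $n(N)$ is the number of binary digits of $N$, with $n(0)=0$, then deleting the digits gives $\cM_Nf=\cF_{n(N)}f+\sum_{j\ge0}\varrho_j(N)$. Here $\varrho_j(N)=0$ for $N<2^j$, and $\varrho_j(N)=\cD_{k,m}f$ on the interval $2^km\le N<2^k(m+1)$, for $k\ge0$ and $2^j\le m<2^{j+1}$. These intervals partition $[2^j,\infty)$, so $V_r(\varrho_j(N):N\in\NN_0)\le2R_jf$. Since $n(N)$ is non-decreasing,
\[
V_r(\cM_tf:t>0)\le V_r(\cF_kf:k\in\NN_0)+2\sum_{j\ge0}R_jf.
\]
By \eqref{eq:mart} it remains to prove that $\sum_j\|R_jf\|_p\lesssim\|f\|_p$.

\subsection{The case $p\in(1,2]$}
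We may assume that $f\ge0$. By \eqref{eq:power} we have $R_jf\le2(\cB_*f)^{1-p/2}S_j$, so $\|R_jf\|_p\le2\|\cB_*f\|_p^{1-p/2}\|S_j\|_2$ by H\"older's inequality. Now \eqref{eq:Bstar} and \eqref{eq:Sj} finish the proof.

\subsection{The case $p\in(2,\infty)$}
We follow a standard argument of Duoandikoetxea and Rubio de Francia \cite{DR}; compare \cite[Section 2]{MSZ}. It suffices to show that for every $m\in\NN$,
\begin{equation}\label{eq:sq}
\Big\|\Big(\sum_{k\ge0}|\cD_{k,m}f|^2\Big)^{1/2}\Big\|_p\lesssim m^{-p'/2}\log(2m)\|f\|_p.
\end{equation}
Indeed, Minkowski's inequality then gives $\|R_jf\|_p\lesssim(j+1)2^{-j(p'-1)/2}\|f\|_p$. Since $\cF_nf\to0$ uniformly, we have $f=\sum_kP_kf$. So the left side of \eqref{eq:sq} is at most $\sum_{i\in\ZZ}\|W_if\|_p$, where
\[
W_if=\Big(\sum_{k\ge0}|\cD_{k,m}P_{k+i}f|^2\Big)^{1/2}.
\]

Proposition \ref{prop:contr}, with $p'$ in place of $p$, $u_1=u_2$ and $\Lambda=10^{-5}m/p$, shows that $\|\cD_{k,m}\|_{\ell^{p'}\to\ell^{p'}}\lesssim m^{-1}$. (When $\Lambda<1$ this bound is trivial.) Thus the map $(g_k)\mapsto(\cD_{k,m}g_k)$ has norm $\lesssim m^{-1}$ on $\ell^{p'}(\ell^{p'})$. By \eqref{eq:Bstar} it has norm $\lesssim1$ on $\ell^{p'}(\ell^\infty)$. We restrict $k$ to an arbitrary finite range and apply the Riesz--Thorin theorem for mixed norms \cite[Theorem 5.1.2]{BL}. The norm on $\ell^{p'}(\ell^2)$ is then $\lesssim m^{-p'/2}$, and by self-adjointness so is the norm on $\ell^p(\ell^2)$. Together with \eqref{eq:mart} this gives
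\begin{equation}\label{eq:Wp}
\|W_if\|_p\lesssim m^{-p'/2}\|f\|_p,\qquad2<p<\infty.
\end{equation}

We next obtain decay in $i$ on $\ell^2$. Let $\mathfrak f_k$, $\mathfrak p_k$, $\mathfrak d_k$ be the multipliers of $\cF_k$, $P_k$, $\cD_{k,m}$, and let $\sigma=\sum_{n=1}^d\sin^2\pi\xi_n$. For $k\ge1$ we have
\[
\hat K_k(t)=\hat K_{k-1}(t)\cos^2(2^{k-1}\pi t),\qquad4^{k-1}\hat K_{k-1}(t)\sin^2\pi t=\sin^2(2^{k-1}\pi t).
\]
It follows that $\hat K_k(t)(1+4^{k-1}\sin^2\pi t)\le1$, and hence $\mathfrak f_k\le(4^{k-1}\sigma)^{-1}$ for $k\ge1$. Moreover, an even probability measure $\lambda$ supported in $[-L,L]$ satisfies $0\le1-\prod_n\hat\lambda(\xi_n)\le2L^2\sigma$. Therefore, for $k\ge0$,
\[
|\mathfrak d_k|\le\min\{2\mathfrak f_k,\,Cm^24^k\sigma\},\qquad0\le\mathfrak p_k\le\min\{\mathfrak f_k,\,C4^k\sigma\}.
\]
Considering $i>0$, $i=0$ and $i<0$ in turn, we find that $|\mathfrak d_k|\mathfrak p_{k+i}\le Cm^24^{-|i|}$. We also have $\sum_k|\mathfrak d_k|\mathfrak p_{k+i}\le2$. Plancherel's theorem now gives $\|W_if\|_2\le Cm2^{-|i|}\|f\|_2$.

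Interpolating this with \eqref{eq:Wp} for the exponent $2p$, we find $\eta=\eta(p)>0$ such that $\|W_if\|_p\lesssim(m2^{-|i|})^\eta\|f\|_p$. Finally,
\[
\sum_{i\in\ZZ}\min\big\{m^{-p'/2},(m2^{-|i|})^\eta\big\}\lesssim m^{-p'/2}\log(2m).
\]
This proves \eqref{eq:sq} and completes the proof of Theorem \ref{thm:var}. \qed

\begin{thebibliography}{99}

\bibitem{Ald} J. M. Aldaz, \textit{A stability version of H\"older's inequality}, J. Math. Anal. Appl. {\bf 343} (2008), pp. 842--852.

\bibitem{Bec} W. Beckner, \textit{Inequalities in Fourier analysis}, Ann. Math. {\bf 102} (1975), pp. 159--182.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \textit{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{B1} J. Bourgain, \textit{On high dimensional maximal functions associated to convex bodies}, Amer. J. Math. {\bf 108} (1986), pp. 1467--1476.

\bibitem{B2} J. Bourgain, \textit{On $L^p$ bounds for maximal functions associated to convex bodies in $\RR^n$}, Israel J. Math. {\bf 54} (1986), pp. 257--265.

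\bibitem{B3} J. Bourgain, \textit{On the Hardy--Littlewood maximal function for the cube}, Israel J. Math. {\bf 203} (2014), pp. 275--293.

\bibitem{BMSW} J. Bourgain, M. Mirek, E. M. Stein, B. Wr\'obel, \textit{Dimension-free estimates for discrete Hardy--Littlewood averaging operators over the cubes in $\ZZ^d$}, Amer. J. Math. {\bf 141} (2019), pp. 857--905; arXiv:1804.07679.

\bibitem{Bur} D. L. Burkholder, \textit{Martingale transforms}, Ann. Math. Statist. {\bf 37} (1966), pp. 1494--1504.

\bibitem{Car} A. Carbery, \textit{An almost-orthogonality principle with applications to maximal functions associated to convex bodies}, Bull. Amer. Math. Soc. {\bf 14} (1986), pp. 269--274.

\bibitem{Doob} J. L. Doob, \textit{Stochastic Processes}, Wiley, 1953.

\bibitem{DR} J. Duoandikoetxea, J. L. Rubio de Francia, \textit{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. {\bf 84} (1986), pp. 541--561.

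\bibitem{KMPW} D. Kosz, M. Mirek, P. Plewa, B. Wr\'obel, \textit{Some remarks on dimension-free estimates for the discrete Hardy--Littlewood maximal functions}, Israel J. Math. {\bf 254} (2023); arXiv:2010.07379.

\bibitem{Lep} D. L\'epingle, \textit{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete {\bf 36} (1976), pp. 295--316.

\bibitem{MSZ} M. Mirek, E. M. Stein, P. Zorin-Kranich, \textit{A bootstrapping approach to jump inequalities and their applications}, Anal. PDE {\bf 13} (2020), pp. 527--558; arXiv:1808.09048.

\bibitem{MSW} M. Mirek, T. Z. Szarek, B. Wr\'obel, \textit{Dimension-free estimates for discrete maximal functions over cubes in $\ZZ^d$}, preprint (2026), arXiv:2609.24030.

\bibitem{Mul} D. M\"uller, \textit{A geometric bound for maximal functions associated to convex bodies}, Pacific J. Math. {\bf 142} (1990), pp. 297--312.

\bibitem{NT} A. Naor, T. Tao, \textit{Random martingales and localization of maximal inequalities}, J. Funct. Anal. {\bf 259} (2010), pp. 731--779.

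\bibitem{Rota} G.-C. Rota, \textit{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. {\bf 68} (1962), pp. 95--102.

\bibitem{Stein} E. M. Stein, \textit{The development of square functions in the work of A. Zygmund}, Bull. Amer. Math. Soc. {\bf 7} (1982), pp. 359--376.

\bibitem{Var} N. Th. Varopoulos, \textit{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. {\bf 63} (1985), pp. 240--260.

\end{thebibliography}
\end{document}
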